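\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\DD}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\om}{\Omega}
\newcommand{\spn}{\operatorname{span}}

\title[Mixing Taylor shifts with prescribed eigenvalues]{An elementary construction of mixing Taylor shifts with prescribed unimodular eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beise, Frerick and M\"uller constructed topologically mixing Taylor shifts on Bergman spaces whose unimodular eigenvectors span a dense subspace, while all unimodular eigenvalues lie in a given infinite closed set $Z$. A short proof of their theorem is given, which needs only Runge's theorem on polynomial approximation and basic Hilbert space theory. It also makes every point of $Z$ an eigenvalue.
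\end{abstract}

\maketitle

\section{Introduction and main result}

Eigenvectors with eigenvalues on the unit circle $\T$ govern much of the ergodic theory of a linear operator; see \cite{BayMath} and \cite{GEandPeris} for background. A hypercyclic operator on a Hilbert space may have a densely spanning set of such eigenvectors and yet only countably many unimodular eigenvalues. The first example is a chaotic operator due to Menet (\cite{Menet}, see also \cite{GMM}). Beise, Frerick and M\"uller (\cite{BFM}) then showed that the eigenvalues can be confined to any infinite closed subset of $\T$. The purpose of this note is to give a simpler proof of their theorem.

Let $\DD$ be the open unit disc and $m$ the area measure. For measurable $M\subset\DD$ we put
\[
\langle f,g\rangle_M:=\int_M f\overline g\,dm,\qquad \|f\|_M:=\langle f,f\rangle_M^{1/2}.
\]
If $\om\subset\DD$ is open, the Bergman space $A^2(\om)$ consists of the holomorphic functions $f$ on $\om$ with $\|f\|_\om<\infty$. It is a Hilbert space in which norm convergence implies locally uniform convergence. (The spherical measure used in \cite{BFM} gives the same space with an equivalent norm.) For $0\in\om$, the Taylor shift $T=T_{A^2(\om)}$ is the bounded operator
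\[
Tf(z):=\frac{f(z)-f(0)}{z},
\]
the singularity at $0$ being removable. Its dynamics are studied in \cite{BM} and \cite{MT}. Recall that $T$ is topologically mixing if, for any two nonempty open sets $V,W\subset A^2(\om)$, the set $T^n(V)$ meets $W$ for all large $n$.

For $\lambda\in\T$, the equation $Tf=\lambda f$ says that $f=f(0)\gamma_\lambda$, where
\[
\gamma_\lambda(z):=\frac{1}{1-\lambda z}.
\]
Hence the set of unimodular eigenvalues of $T$ is
\begin{equation}\label{eigen}
\mathcal E(T)=\{\lambda\in\T:\|\gamma_\lambda\|_\om<\infty\}.
\end{equation}
The following is \cite[Theorem 1.1]{BFM}, with equality in place of the inclusion $\mathcal E(T)\subset Z$ stated there.

\begin{thm}\label{main_result}
For every infinite closed set $Z\subset\T$ there exists an open set $\om$ with $0\in\om\subset\DD$ such that $T=T_{A^2(\om)}$ is topologically mixing, $\mathcal E(T)=Z$, and the span of $\{\gamma_\lambda:\lambda\in\mathcal E(T)\}$ is dense in $A^2(\om)$.
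\end{thm}

\begin{remark}
1. As observed in \cite{BFM}, for countable $Z$ it follows from \cite{BayMath2} that $T$ has no ergodic Gaussian measure of full support. If $Z$ consists of roots of unity, then $T$ is chaotic.

2. In \cite{BFM}, the set $\om$ is what remains of $\DD$ after removing a region that touches $\T$ in extremely flat cusps. The density of the eigenvectors and the mixing property both rest on Hedberg's theorem on rational approximation in the mean and on the quasi-analyticity of Cauchy transforms across the cusps, which comes from derivative estimates and the Denjoy--Carleman theorem.

Here $\om$ is built from the inside, by adding rings of small discs. At each stage we have finitely many discs away from $\T$, so approximation is easy and none of these tools is needed. The rings serve to exclude the eigenvalues outside $Z$. They can do so with arbitrarily small area, because a disc of radius $\varepsilon$ at distance about $\varepsilon$ from $1/\lambda$ contributes a fixed amount to $\int|\gamma_\lambda|^2\,dm$.

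3. Several ingredients are known. Alternating Runge approximation with the choice of a set on which the approximants are small is a classical device, going back to Keldysh (cf.\ \cite[Chapter I, Section 3]{Gai}), and it is also used in \cite[Theorem 2.6]{BFM}. Lemma \ref{approx} is an easy case of Runge's theorem with simple poles (cf.\ \cite[Theorem 10.2]{LR}). Lemma \ref{mixing} adapts the argument via Kitai's criterion given for $\om=\DD$ in \cite[Section 3]{BM}. The use of reproducing kernels of an exhaustion was suggested by Ramadanov's convergence theorem \cite{Ram}. The proof below does not depend on any of these references.
\end{remark}

\section{Proof of Theorem \ref{main_result}}

We fix an infinite closed set $Z\subset\T$ and write
\[
L:=\spn\{\gamma_\lambda:\lambda\in Z\},\qquad Z^{-1}:=\{1/\lambda:\lambda\in Z\}.
\]
Runge's theorem is used in its basic form: if $K\subset\C$ is compact with connected complement, then every function holomorphic near $K$ is a uniform limit of polynomials on $K$.

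\begin{lemma}\label{approx}
If $U$ is a finite union of open discs whose closures are pairwise disjoint and contained in $\DD$, then $L$ is dense in $A^2(U)$.
\end{lemma}

\begin{proof}
In the Bergman space of a disc, the Taylor series about the centre is an orthogonal expansion and converges in norm. So the functions that agree with some polynomial on each disc are dense in $A^2(U)$. By Runge's theorem for $K=\overline U$, the polynomials are then dense as well.

Let $g\in A^2(U)$ be orthogonal to $L$, and let $r:=\sup_{z\in U}|z|<1$. The function
\[
\alpha\mapsto\int_U\frac{\overline{g(z)}}{1-\alpha z}\,dm(z)=\sum_{k=0}^\infty\langle z^k,g\rangle_U\,\alpha^k
\]
is holomorphic for $|\alpha|<1/r$ and vanishes on the infinite compact set $Z$. Hence all its coefficients vanish. Thus $g$ is orthogonal to the polynomials, and $g=0$.
\end{proof}

The mixing property will require no attention during the construction.

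\begin{lemma}\label{mixing}
Let $\om$ be open with $0\in\om\subset\DD$. If $L$ is a dense subspace of $A^2(\om)$, then $T_{A^2(\om)}$ is topologically mixing.
\end{lemma}

\begin{proof}
Given nonempty open sets $V,W\subset A^2(\om)$, choose $f=\sum_k c_k\gamma_{\lambda_k}\in L\cap V$ and $g\in W$, and put
\[
u_n:=f+z^n(g-T^nf).
\]
Since $T(zh)=h$ for all $h\in A^2(\om)$, we have $T^nu_n=g$. Since $T^nf=\sum_k c_k\lambda_k^n\gamma_{\lambda_k}$, we also have
\[
|u_n-f|\le|z|^n\Big(|g|+\sum_k|c_k\gamma_{\lambda_k}|\Big).
\]
By dominated convergence, $u_n\to f$ in $A^2(\om)$. So $g\in T^n(V)$ for all large $n$.
\end{proof}

\begin{thm}\label{construction}
There is an open set $\om$ with $0\in\om\subset\DD$ such that $L$ is a dense subspace of $A^2(\om)$ and $\|\gamma_\lambda\|_\om=\infty$ for all $\lambda\in\T\setminus Z$.
\end{thm}

\begin{proof}
1. \emph{The rings.} For $n\ge7$ consider the $n$ open discs of radius $1/n$ with centres $(1-2/n)\omega$, where $\omega^n=1$. Their closures lie in the annulus
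\begin{equation}\label{annulus}
1-3/n\le|z|\le1-1/n,
\end{equation}
and they are pairwise disjoint because $2(1-2/n)\sin(\pi/n)>2/n$. Let $R_n$ be the (possibly empty) union of those discs whose distance from $Z^{-1}$ is at least $n^{-1/4}$. As $m(R_n)\le\pi/n$ and $|\gamma_\lambda(z)|=|z-1/\lambda|^{-1}$ for $\lambda\in\T$, we get
\begin{equation}\label{small}
\|\gamma_\lambda\|_{R_n}^2\le\pi/\sqrt n\qquad(\lambda\in Z).
\end{equation}
In particular, $\|f\|_{R_n}\to0$ as $n\to\infty$ for every $f\in L$.

Now let $\lambda\in\T\setminus Z$. Some $n$-th root of unity is within $\pi/n$ of $1/\lambda$, and on the corresponding disc we have $|z-1/\lambda|<(\pi+3)/n<7/n$. Since $Z$ is closed, this disc is part of $R_n$ when $n$ is large. Its area is $\pi/n^2$, so
\begin{equation}\label{large}
\liminf_{n\to\infty}\|\gamma_\lambda\|_{R_n}^2\ge\pi/49\qquad(\lambda\in\T\setminus Z).
\end{equation}

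2. \emph{The set $\om$.} We shall choose integers $n_j$ with $n_0=2$ and $n_{j+1}>3n_j$, and put
\[
\om_0:=\{z:|z|<1/2\},\qquad \om_{j+1}:=\om_j\cup R_{n_{j+1}},\qquad \om:=\bigcup_{j\ge0}\om_j.
\]
By \eqref{annulus}, all discs involved have pairwise disjoint closures, so Lemma \ref{approx} applies to each $\om_j$. Summing over the rings, we see from \eqref{small} that $L\subset A^2(\om)$ and from \eqref{large} that $\|\gamma_\lambda\|_\om=\infty$ for $\lambda\in\T\setminus Z$. It remains to choose the $n_j$ so that $L$ is dense.

Fix a dense sequence $(a_j)_{j\ge0}$ in $\DD$. Suppose that $n_0,\dots,n_j$ and $f_0,\dots,f_{j-1}\in L$ have been chosen. If $a_j\notin\om_j$, put $f_j:=0$. If $a_j\in\om_j$, then evaluation at $a_j$ is represented by a vector in the Hilbert space $A^2(\om_j)$. By Lemma \ref{approx} there is $f_j\in L$ within $2^{-j}$ of this vector, that is,
\begin{equation}\label{kernel}
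|g(a_j)-\langle g,f_j\rangle_{\om_j}|\le2^{-j}\|g\|_{\om_j}\qquad(g\in A^2(\om_j)).
\end{equation}
In either case, \eqref{small} allows us to take $n_{j+1}>3n_j$ so large that
\[
\|f_i\|_{R_{n_{j+1}}}\le2^{-j-1}\qquad(i=0,\dots,j).
\]
This completes the induction, and for every $j$ we obtain
\begin{equation}\label{tail}
\|f_j\|_{\om\setminus\om_j}\le\sum_{k>j}\|f_j\|_{R_{n_k}}\le2^{-j}.
\end{equation}

3. \emph{Density.} Let $g\in A^2(\om)$ be orthogonal to $L$. Then $\langle g,f_j\rangle_{\om_j}=-\langle g,f_j\rangle_{\om\setminus\om_j}$, so \eqref{kernel}, \eqref{tail} and the Cauchy--Schwarz inequality give
\[
|g(a_j)|\le2^{1-j}\|g\|_\om\qquad\text{whenever }a_j\in\om_j.
\]
Each $a\in\om$ is the limit of a subsequence of $(a_j)$. The sets $\om_j$ are open and increase to $\om$, so eventually $a_j\in\om_j$ along this subsequence. Hence $g(a)=0$, and $L$ is dense in $A^2(\om)$.
\end{proof}

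\begin{proof}[Proof of Theorem \ref{main_result}]
Take $\om$ from Theorem \ref{construction}. By \eqref{eigen} we have $\mathcal E(T)=Z$. The corresponding eigenvectors span the dense subspace $L$, and $T$ is topologically mixing by Lemma \ref{mixing}.
\end{proof}

\begin{remark}
Connectedness of $\om$ is not part of the theorem, but a closing remark in \cite{BFM} points out that it can be achieved. With spokes in place of discs, the proof above even yields a starlike domain. Put
\[
w_n:=\frac1{n\sqrt{\log n}},\qquad P_n:=\{x+iy:-1/n<x<1-1/n,\ |y|<w_n\},
\]
and let $R_n$ now be the union of those rectangles $\omega P_n$, $\omega^n=1$, whose distance from $Z^{-1}$ is at least $(\log n)^{-1/8}$. Three points have to be checked.

First, \eqref{small} becomes $\|\gamma_\lambda\|_{R_n}^2\le2(\log n)^{-1/4}$ for $\lambda\in Z$. This is summable along $(n_j)$ if we also require $\log n_j\ge16^j$ for $j\ge1$.

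Second, let $\lambda\in\T\setminus Z$, and let $\omega_1,\omega_2,\dots$ be the $n$-th roots of unity following $1/\lambda$ counterclockwise. For $1\le k\le\sqrt n$, the rectangle $\omega_kP_n$ lies within $O(n^{-1/2})$ of the segment $[0,1/\lambda]$, so all these rectangles are part of $R_n$ for large $n$. The tip
\[
\omega_k\{z\in P_n:\operatorname{Re}z>1-(k+1)/n\}
\]
has area $2kw_n/n$ and lies within $10k/n$ of $1/\lambda$. For large $n$ it is contained in the sector $|\arg(z/\omega_k)|<\pi/n$, so the tips are disjoint and
\[
\|\gamma_\lambda\|_{R_n}^2\ge\frac{nw_n}{50}\sum_{1\le k\le\sqrt n}\frac1k\ge\frac{\sqrt{\log n}}{100}.
\]
As this is unbounded, $\|\gamma_\lambda\|_\om=\infty$, regardless of the overlaps between different $R_n$.

Third, each $U=\om_j$ is a finite union of open convex sets containing $0$, and $\overline U\subset\DD$. Hence $\C\setminus\overline U$ is connected and $r\overline U\subset U$ for $0<r<1$. For $f\in A^2(U)$, the functions $z\mapsto f(rz)$ are thus holomorphic near $\overline U$. They tend to $f$ in $A^2(U)$ as $r\to1$, because dilations act continuously on $L^2(\C)$. By Runge's theorem the polynomials are dense in $A^2(U)$, so the conclusion of Lemma \ref{approx} holds for $U$. The rest of the proof is unchanged.
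\end{remark}

\end{document}
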